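\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of global existence for nonlinear waves\\ in time dependent inhomogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem on small data global existence and decay for semilinear wave equations with the null condition on $(\R^{3+1},g)$, where $g$ is time dependent and flat outside a cylinder. A change of the unknown makes the nonlinearity cubic outside the cylinder, a single multiplier gives the decay there, and Huygens' principle gives exponential decay for the linear problem inside. Only the first of Yang's two integrated local energy estimates is assumed, and only for sources supported in the cylinder.
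\end{abstract}

\section{Introduction}

We are concerned with real solutions, for $t\geq0$, of the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\Box_g\phi=|g|^{-\frac12}\pa_\mu\big(|g|^{\frac12}g^{\mu\nu}\pa_\nu\phi\big)=F(\phi,\pa\phi),\qquad |g|=-\det g,\\
\phi(0,x)=\ep\phi_0(x),\quad \pa_t\phi(0,x)=\ep\phi_1(x)
\end{cases}
\end{equation}
on $\R^{3+1}$. The function $F$ is smooth and obeys the null condition
\begin{equation}\label{null}
F=A^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi+O(|\phi|^3+|\pa\phi|^3),\qquad
A^{\mu\nu}\xi_\mu\xi_\nu=0\ \text{ if }\ m^{\mu\nu}\xi_\mu\xi_\nu=0,
\end{equation}
where the $A^{\mu\nu}$ are constants and $m=\mathrm{diag}(-1,1,1,1)$.

\bigskip

For $g=m$, general quadratic terms can cause blow up \cite{John}, while under \eqref{null} small solutions are global by the theorems of Christodoulou \cite{Chr} and Klainerman \cite{KlNull}. Those proofs use symmetries of Minkowski space with weights growing in $t$, which are badly suited to a metric that keeps oscillating. Yang \cite{Yang} treated such metrics by the $r^p$ method of Dafermos and Rodnianski \cite{DR}. He reduced global existence and decay to two integrated local energy estimates, and later considered quasilinear equations \cite{YangQ}.

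\bigskip

Several other arguments are now available in neighboring settings. Katayama and Kubo \cite{KK} work outside an obstacle with pointwise estimates. Facci and Metcalfe \cite{FM} obtain global existence near Minkowski space from the $r^p$ estimates without using decay in time. Dafermos, Holzegel, Rodnianski and Taylor \cite{DHRT} treat quasilinear equations on stationary backgrounds. Looi and Tohaneanu \cite{LT} prove sharp decay on nonstationary backgrounds, but they commute with the scaling vector field and assume local energy decay at every order. Our purpose is to prove the theorem of \cite{Yang} itself in a few pages.

\bigskip

Let $r=|x|$ and $g=m+h$, where $h$ is smooth and supported in $\{r\leq R/2\}$. We take $h$ and its derivatives to be bounded; in \cite{Yang} this is implicit in the dependence of the constants on $h$. Let $L=\pa_t+\pa_r$, $\Lb=\pa_t-\pa_r$, and let $\nabla_\om$ be the gradient on the unit sphere. The energy flux of \cite{Yang} is
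\[
E[\phi](\tau)=\int_{t=\tau,\,r\leq R}|\pa\phi|^2\,dx+\int_{S_\tau}\big(r^2|L\phi|^2+|\nabla_\om\phi|^2\big)\,dr\,d\om,
\]
where $S_\tau=\{t-r=\tau-R,\ r\geq R\}$. We make two assumptions.
\begin{itemize}
\item[$\mathcal A1$:] For some $\lambda>0$ we have $g_{00}\leq-\lambda$ and $\lambda I\leq(g_{ij})\leq\lambda^{-1}I$.
\item[$\mathcal{LE}$:] There is a constant $C_0$ such that, if $\phi$ is smooth, $\phi=0$ for $t\leq0$ and $\Box_g\phi=0$ for $r\geq R$, then for all $T>0$
\begin{equation}\label{LE}
\int_0^T\!\!\int_{r\leq R}|\pa\phi|^2+\phi^2\,dx\,dt\leq C_0\int_0^T\!\!\int_{r\leq R}|\Box_g\phi|^2\,dx\,dt.
\end{equation}
\end{itemize}

\begin{thm}\label{main}
Assume \eqref{null}, $\mathcal A1$ and $\mathcal{LE}$, and let $0<\alpha<1$. Let $\phi_0,\phi_1$ be smooth and supported in $\{r\leq R\}$, with $\|\phi_0\|_{H^6}^2+\|\phi_1\|_{H^5}^2\leq E_0$. There are constants $c,C>0$, depending only on $R,\alpha,\lambda,C_0,h,F$, such that for $0<\ep\leq cE_0^{-1/2}$ the problem \eqref{eq} has a unique smooth solution on $\{t\geq0\}$. It satisfies
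\begin{itemize}
\item[(1)] Energy decay:
\[E[\phi](\tau)\leq CE_0\ep^2(1+\tau)^{-2+\alpha}.\]
\item[(2)] Pointwise decay: for $|\beta|\leq3$,
\begin{align*}
|\pa^\beta\phi|&\leq C\sqrt{E_0}\,\ep\,(1+r)^{-1}(1+|t-r+R|)^{-\frac12+\frac\alpha2},\\
|\pa^\beta\phi|&\leq C\sqrt{E_0}\,\ep\,(1+r)^{-\frac12}(1+|t-r+R|)^{-1+\frac\alpha2}.
\end{align*}
\end{itemize}
\end{thm}

\begin{remark}\label{compare}
This contains \cite[Theorem 1]{Yang}. There the metric satisfies $\mathcal A1$ and a condition $\mathcal A2$ made of two inequalities. The first of them bounds $\int_{\tau_1}^{\tau_2}\int_{r\leq R}|\pa\phi|^2+\phi^2/r$ by $E[\phi](\tau_1)$ plus the space time integral of $(1+r)^{1+\alpha}|\Box_g\phi|^2$. Taking $\tau_1=0$ gives $\mathcal{LE}$, because the functions in $\mathcal{LE}$ have $E[\phi](0)=0$. We do not use the second inequality. Our $E_0$ is controlled by that of \cite{Yang}, as we check in Section \ref{data}. Finally, the first bound in (2) is proved in \cite{Yang} for $\beta=0$ with $\alpha$ replaced by any $\delta\in(\alpha,1]$.
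\end{remark}

For completeness we also verify the assumptions near Minkowski space, which recovers the existence and decay statement of \cite[Theorem 2]{Yang}.

\begin{thm}\label{small}
If $\|h\|_{C^1}$ is less than a constant depending only on $R$, then $\mathcal A1$ and $\mathcal{LE}$ hold, and so Theorem \ref{main} applies for every $\alpha\in(0,1)$.
\end{thm}

The proof of Theorem \ref{main} has three ingredients.

First, for a single equation the null form in \eqref{null} is a multiple of $m^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi$. Nirenberg's substitution (see \cite{Kl80}) removes it wherever $g=m$. What remains is cubic outside the cylinder, so no null form has to be estimated.

Second, we multiply the weight $r^p$ of \cite{DR} by a power of $t+r$. The signs in the identity remain favorable, and decay in time comes out of one integration by parts, with no hierarchy in $p$. Powers of $t\pm r$ are familiar multipliers, see for instance Lai \cite{Lai}. The Hardy inequality that we use along outgoing rays is a weighted form of one in \cite{FM}.

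Third, inside the cylinder we adapt Morawetz's argument \cite{Mor}, in which Huygens' principle turns any uniform local decay into exponential decay. The two regions are joined by the cutoff argument that is usual for obstacle problems \cite{KSS,KK}.

Together these give one linear estimate, which closes a Picard iteration after a single application of the chain rule.

\bigskip

One step needs tools that do not appear in \cite{Yang}, namely the passage from \eqref{LE} to higher derivatives. The second inequality of $\mathcal A2$ controls $\pa\pa_t\phi$ by $\pa_t\Box_g\phi$. If it is applied to $\pa_t\phi$ in order to reach the next derivative, the right side contains $\pa_tg^{\mu\nu}\,\pa_\mu\pa_\nu\pa_t\phi$, which has the same order as the left side. We do not see how to carry the induction of \cite[Section 4]{Yang} past this term unless $\pa_tg$ is small. Instead we show that \eqref{LE} bounds the growth of the frequency along light rays, using Gaussian beams \cite{Ral,Sb}, and then apply H\"ormander's commutator argument \cite{Hor71}. In the setting of Theorem \ref{small} this step reduces to a direct commutation (Remark \ref{easy}), and the whole proof is elementary.

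\bigskip

Section 2 contains the estimate in Minkowski space and Section 3 the estimate in the cylinder. They are combined in Section 4, and the theorems are proved in Section 5.

\section{Weighted Energy Inequality}

Constants in $\les$ depend only on $R,\alpha,\lambda,C_0,h,F$. We call a smooth function on $\{t\geq0\}$ \emph{admissible} if it vanishes for $r\geq t+R$. By finite speed of propagation, admissible sources and data supported in $\{r\leq R\}$ give admissible solutions, both for $\Box=-\pa_t^2+\Delta$ and for $\Box_g$. Put
\[
\si=\alpha/2,\qquad \rho=1+r,\qquad u=t-r+R+2,\qquad v=u+2r,\qquad w=v^{2-\alpha}\rho^{\si}.
\]
For $r\leq t+R$ we have $u\geq2$ and $v\geq2\rho$. Since $Lv=2$ and $\Lb v=0$, it follows that
\begin{equation}\label{Lw}
\Lb w=-\si\frac w\rho,\qquad Lw\leq(2-\si)\frac w\rho .
\end{equation}

\begin{prop}\label{flat}
If $\phi$ is admissible and vanishes near $t=0$, then
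\[
\sup_{u_0}\int_{u=u_0}w|L(r\phi)|^2\,dr\,d\om+\iint\frac{w}{\rho^{3}}\big(\phi^2+|\pa\phi|^2\big)\,dx\,dt\les\iint w\rho\,|\Box\phi|^2\,dx\,dt .
\]
\end{prop}

\begin{proof}
Let $\psi=r\phi$, so that $r\Box\phi=-L\Lb\psi+r^{-2}\Delta_\om\psi$, and let $\tilde w=\frac\si8\rho^{-2}w$. Up to a divergence on the sphere,
\begin{align*}
-2r\Box\phi\,\big(wL\psi+\tilde w\Lb\psi\big)
={}&\Lb\big(w|L\psi|^2+\tilde w|\nabla_\om\phi|^2\big)+L\big(\tilde w|\Lb\psi|^2+w|\nabla_\om\phi|^2\big)\\
&-(\Lb w)|L\psi|^2-(L\tilde w)|\Lb\psi|^2\\
&+\Big(\frac{2(w-\tilde w)}r-Lw-\Lb\tilde w\Big)|\nabla_\om\phi|^2 .
\end{align*}
By \eqref{Lw} we have $-L\tilde w\geq\si\tilde w/\rho$ and $\Lb\tilde w\leq2\tilde w/r$. Hence the coefficient in the last line is at least $(\si w-4\tilde w)/r\geq\si w/2\rho$.

Integrate over $\{0\leq t\leq T,\ u\leq u_0\}$ with respect to $dr\,d\om\,dt$. The boundary term on $t=T$ is nonnegative. So is the one on $r=0$, whose density is $(w-\tilde w)\phi^2$. The one on $u=u_0$ controls $w|L\psi|^2$. Applying Cauchy--Schwarz to the left side and letting $T\to\infty$, we bound the flux in the proposition and also
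\begin{equation}\label{bulk}
\iiint\frac w\rho\Big(|L\psi|^2+\rho^{-2}|\Lb\psi|^2+|\nabla_\om\phi|^2\Big)\,dr\,d\om\,dt
\end{equation}
by a multiple of $\iint w\rho|\Box\phi|^2\,dx\,dt$.

For the term without derivatives, \eqref{Lw} gives
\[
L\Big(\frac{w\psi^2}{r\rho}\Big)\leq\frac w\rho\big(-\si\phi^2+2\phi\,L\psi\big).
\]
The left side has nonnegative integral over $\{0\leq t\leq T\}$. Thus $\iiint w\rho^{-1}\phi^2\,dr\,d\om\,dt$ is controlled by \eqref{bulk}. We conclude by noting that
\[
r^2(\phi^2+|\pa\phi|^2)\les\rho^2\phi^2+|L\psi|^2+|\Lb\psi|^2+|\nabla_\om\phi|^2.\qedhere
\]
\end{proof}

Let $Z$ range over the fields $\pa_\mu$ and $\Omega_{ij}=x_i\pa_j-x_j\pa_i$, and write $|\phi|_k=\sum_{|I|\leq k}|Z^I\phi|$. For admissible functions define
\begin{align*}
\|f\|_Y^2&=\iint w\rho\,|f|_5^2\,dx\,dt,\\
\|\phi\|_X^2&=\iint\frac w{\rho^3}\big(|\phi|_5^2+|\pa\phi|_5^2\big)\,dx\,dt
+\sup_{t,x}\big(\rho^2u^{1-\alpha}+\rho u^{2-\alpha}\big)|\phi|_3^2\\
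&\qquad+\sup_{\tau\geq0}\,(1+\tau)^{2-\alpha}E[\phi](\tau).
\end{align*}
The decay estimates in Theorem \ref{main} follow once $\|\phi\|_X\les\sqrt{E_0}\,\ep$.

\begin{cor}\label{flatX}
If $\phi$ is admissible and vanishes near $t=0$, then $\|\phi\|_X\les\|\Box\phi\|_Y$.
\end{cor}

\begin{proof}
We may assume $\|\Box\phi\|_Y\leq1$. Apply Proposition \ref{flat} to $Z^I\phi$ for $|I|\leq5$. This bounds the first term of the norm. The pointwise bound for $r\leq R$ follows from it by the embedding $H^3\subset L^\infty$ on $[t,t+1]\times\{r\leq R\}$.

For $r\geq R$, integrate $L(rZ^I\phi)$ along the outgoing ray through $(t,x)$, at whose initial point $rZ^I\phi$ vanishes. Since $w\geq(u+2r)^{2-\alpha}$, the flux bound and Cauchy--Schwarz give
\[
\int_{S^2}|rZ^I\phi|^2\,d\om\les\int_0^r(u+2r')^{\alpha-2}\,dr'\les\min\{u^{\alpha-1},\,ru^{\alpha-2}\}.
\]
The Sobolev embedding on $S^2$ costs two rotations and yields the bound for $|\phi|_3$.

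The pointwise bound controls the part of $E[\phi](\tau)$ in $r\leq R$. On $S_\tau$ we have $u=\tau+2$ and
\[
r^2|L\phi|^2+|\nabla_\om\phi|^2\les|L(r\phi)|^2+\sum_{|I|\leq1}r^{-2}|rZ^I\phi|^2 .
\]
By Hardy's inequality along each ray, the integral of this is at most a multiple of $\sum_{|I|\leq1}\int_{u=\tau+2}|L(rZ^I\phi)|^2\,dr\,d\om\les(1+\tau)^{\alpha-2}$.
\end{proof}

\section{Integrated Local Energy Inequality}

From now on we use the operator
\[
P=|g|^{\frac12}\Box_g,
\]
which is symmetric on $L^2(dx\,dt)$ and equals $\Box$ for $r\geq R/2$. If $f$ vanishes for $t\leq0$, then $P^{-1}f$ and $\Box^{-1}f$ denote the solutions that vanish for $t\leq 0$.

Block inversion shows that $|g|\geq\lambda^4$, that $g^{00}=-\det(g_{ij})/|g|$, and that $(g^{ij})$ is the inverse of $(g_{ij}-g_{0i}g_{0j}/g_{00})$. Thus $|g|$, $-g^{00}$ and $(g^{ij})$ are bounded above and below. In particular the usual energy estimate on a finite time interval holds: for $0\leq k\leq5$,
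\begin{equation}\label{finite}
\|\phi\|_{H^{k+1}([s,s+T]\times\R^3)}\leq C_T\big(\|\phi(s)\|_{H^{k+1}}+\|\pa_t\phi(s)\|_{H^k}+\|P\phi\|_{H^k([s,s+T]\times\R^3)}\big).
\end{equation}
Here and below $C_T$ may depend on $T$, but never on $s$. The same estimate holds for $\Box$.

Let $B=\{r\leq3R/4\}$ and $\ell=2R+2$. A \emph{pulse at time} $s\geq2$ is a smooth function supported in $[s,s+\ell]\times B$. Fix a smooth function $\theta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $\theta_s=\theta(t-s)$.

\subsection{Higher derivatives}

Let $p=|g|^{1/2}g^{\mu\nu}\xi_\mu\xi_\nu$, let $H_p$ be its Hamilton field, and let $\Gamma=\{p=0,\ \xi\neq0\}$. On $\Gamma$ the quantities $|\xi|$, $|\xi_0|$, $|(\xi_1,\xi_2,\xi_3)|$ and $|\pa_{\xi_0}p|$ are comparable. So the integral curves of $H_p$ in $\Gamma$, which we call \emph{rays}, can be parametrized by $t$, and
\begin{equation}\label{xidot}
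|d\xi/dt|\les|\xi| .
\end{equation}
They are the curves $(\gamma,\pm g(\dot\gamma,\cdot))$ with $\gamma$ an affinely parametrized, future directed null geodesic.

We quote the following property of Gaussian beams, valid on any globally hyperbolic spacetime \cite[Part I]{Sb}. \emph{Given such a geodesic $\gamma$, a neighborhood of $\gamma$ and times $t_0<t_1$, there are smooth complex functions $\phi_n$, supported in that neighborhood, such that $\Box_g\phi_n\to0$ in $L^2([t_0,t_1]\times\R^3)$ and the $\pa_t$-energy of $\phi_n$ at time $t$ tends to $-g(\pa_t,\dot\gamma)=|\xi_0(t)|$, uniformly on $[t_0,t_1]$.} By $\mathcal A1$ this energy is comparable to $\|\pa\phi_n(t)\|_{L^2}^2$.

\begin{lem}\label{rays}
Along every ray, and for every $t_0\geq0$,
\[
\int_{\{t\geq t_0,\ |x(t)|\leq7R/8\}}|\xi(t)|^{11}\,dt\les|\xi(t_0)|^{11}.
\]
\end{lem}

\begin{proof}
In $r\geq R/2$ rays are straight lines with constant $\xi$. A ray that leaves the ball $r\leq7R/8$ therefore never returns, and $\xi$ is constant until it enters. So it suffices to bound the integral over an interval $[t_0,t_1]$ during which $|x(t)|\leq7R/8$. By \eqref{xidot} we may assume $t_1>t_0+1$.

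Take beams $\phi_n$ along this segment, supported in $r\leq R$. Apply \eqref{LE} with $T=t_1$ to the real and imaginary parts of $\theta_{t_0}\phi_n$. By Poincar\'e's inequality,
\[
\int_{t_0+1}^{t_1}\|\pa\phi_n(t)\|_{L^2}^2\,dt\les\int_{t_0}^{t_0+1}\|\pa\phi_n(t)\|_{L^2}^2\,dt+o(1).
\]
Letting $n\to\infty$ and using \eqref{xidot} on $[t_0,t_0+1]$, we get $\int_{t_0}^{t_1}|\xi|\,dt\les|\xi(t_0)|$. Integrating \eqref{xidot} now gives $|\xi(t)|\les|\xi(t_0)|$ on $[t_0,t_1]$, and the lemma follows.
\end{proof}

We use the basic calculus of pseudodifferential operators on $\R^4$ \cite[Section 18.1]{Hor3}: the principal symbols of products, adjoints and commutators, continuity on Sobolev spaces, and the following form of the latter. If $Q$ has order $11$ and its principal symbol is bounded by $K|\xi|^{11}$, then
\begin{equation}\label{sharp}
\|Qz\|_{H^{-5}}\leq2K\|z\|_{H^6}+C_Q\|z\|_{H^5},
\end{equation}
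where $C_Q$ is controlled by $K$ and finitely many seminorms of the symbol. We may and do assume $K\geq1$.

\begin{lem}\label{high}
Let $f$ be a pulse at time $s$, let $\phi=P^{-1}f$ and let $T\geq\ell$. Then
\[
\|\phi\|_{H^6([s,s+T]\times B)}\leq C\|f\|_{H^5}+C_T\|f\|_{L^2},
\]
with $C$ independent of $T$ and $s$.
\end{lem}

\begin{proof}
Choose $\zeta\in C_0^\infty((s-1,s+T+1)\times\{r<7R/8\})$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[s,s+T]\times B$. All cutoffs in this proof are time translates of functions independent of $s$. Define on $\Gamma$
\[
q=\int_t^\infty\frac{\zeta^2|\xi|^{12}}{\pa_{\xi_0}p}\,dt',
\]
the integral being taken along the ray through the given point. Then $H_pq=-\zeta^2|\xi|^{12}$. The function $q$ is smooth, homogeneous of degree $11$, and zero for $t\geq s+T+1$. For $t\geq s-2$, each of its derivatives is bounded on $|\xi|=1$ by some $C_T$, while Lemma \ref{rays} gives
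\begin{equation}\label{qbound}
|q|\leq K|\xi|^{11}\quad\text{with $K$ independent of $T$}.
\end{equation}

Extend $q$ off each of the two sheets of $\Gamma$ as a constant in $\xi_0$, and multiply by a cutoff of degree $0$ in $\xi$ that equals $1$ near $\Gamma$. This preserves the above properties, with a larger $K$. Since $\pa_{\xi_0}p\neq0$ on $\Gamma$, there is a smooth $e$, homogeneous of degree $10$, with
\begin{equation}\label{Hpq}
H_pq=-\zeta^2|\xi|^{12}+ep .
\end{equation}
Both $q$ and $e$ vanish for $t\geq s+T+1$, and the part of $\supp\phi$ before that time lies in $[s,s+T+1]\times\{r\leq R+T+1\}$. We can therefore cut off $q$ and $e$ to a compact set of $(t,x)$ in $\{t>s-2\}$ and keep \eqref{Hpq} near $\supp\phi$. Let $Q$ and $Q'$ be operators with compactly supported kernels and with these principal symbols.

The principal symbol of $P$ is $-p$. By \eqref{Hpq}, the operator
\[
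i[P,Q]-\zeta(1-\Delta_{t,x})^6\zeta-Q'P
\]
has order $11$ near $\supp\phi$. Apply it to $\phi$ and pair with $\phi$. On the slab containing the supports of the kernels, \eqref{finite} gives $\|\phi\|_{H^5}\leq C_T\|f\|_{H^4}$ and $\|\phi\|_{H^6}\leq C_T\|f\|_{H^5}$. As $P$ is symmetric and $P\phi=f$, we obtain
\[
\|\zeta\phi\|_{H^6}^2\leq|\langle Q\phi,f\rangle|+|\langle Q^*\phi,f\rangle|+C_T\|f\|_{H^4}\|f\|_{H^5}.
\]
Now $f=\zeta f$, and $[\zeta,Q]$, $[\zeta,Q^*]$ have order $10$. So we may replace $\phi$ by $\zeta\phi$ in the two pairings, at the cost of increasing $C_T$. Then \eqref{sharp} and \eqref{qbound} yield
\[
\|\zeta\phi\|_{H^6}^2\leq4K\|\zeta\phi\|_{H^6}\|f\|_{H^5}+C_T\|f\|_{H^4}\|f\|_{H^5}.
\]
To finish, use $\|f\|_{H^4}\leq\delta\|f\|_{H^5}+C_\delta\|f\|_{L^2}$ with $\delta=1/C_T$.
\end{proof}

\begin{remark}\label{easy}
For the metrics of Theorem \ref{small}, Lemma \ref{high} is immediate and Lemma \ref{rays} is not needed. Apply \eqref{LE} to $\pa^\beta\phi$ with $1\leq|\beta|=k\leq5$. The commutator $[P,\pa^\beta]$ is supported in $B$, and its coefficients of order $k+1$ are $O(\|h\|_{C^1})$. These terms are absorbed, and induction on $k$ gives the lemma with $C_T=0$.
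\end{remark}

\subsection{Decay in time}

Fix $\chi,\chi_1\in C_0^\infty(\{r<3R/4\})$ with $\chi_1=1$ near $\{r\leq R/2\}$ and $\chi=1$ near $\supp\chi_1$. The next lemma says that, as seen from $B$, the past of a solution can be replaced by a new pulse.

\begin{lem}\label{restart}
Let $f$ be a pulse at time $s$, let $\phi=P^{-1}f$ and let $s'\geq s+\ell$. There is a pulse $f'$ at time $s'$ such that $P^{-1}f'=\phi$ on $[s'+\ell,\infty)\times B$ and
\[
\|f'\|_{H^k}\les\|\phi\|_{H^{k+1}([s',s'+\ell]\times B)},\qquad 0\leq k\leq5.
\]
\end{lem}

\begin{proof}
The function $\Box((1-\chi)\phi)=(1-\chi)f-[\Box,\chi]\phi$ is supported in $\R\times B$. Since $\theta_{s'}f=0$, its product with $\theta_{s'}$ is $-\theta_{s'}[\Box,\chi]\phi$. Put
\[
z=-\Box^{-1}\big(\theta_{s'}[\Box,\chi]\phi\big).
\]
Then $(1-\chi)\phi-z$ solves the flat wave equation with a source supported in $[s,s'+1]\times B$. By the strong Huygens principle,
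\begin{equation}\label{huy}
z=(1-\chi)\phi\quad\text{on }[s'+\ell,\infty)\times B.
\end{equation}
Hence $\phi'=\theta_{s'}\chi\phi+(1-\chi_1)z$ equals $\phi$ on this set. It vanishes for $t\leq s'$, and
\[
f':=P\phi'=[P,\theta_{s'}](\chi\phi)-[\Box,\chi_1]z,
\]
because the two terms $\pm\theta_{s'}[\Box,\chi]\phi$ cancel. By \eqref{huy}, $z=0$ near $\supp\chi_1$ for $t\geq s'+\ell$, so $f'$ is a pulse at time $s'$. Its bound follows from \eqref{finite} applied to $z$.
\end{proof}

Write
\[
\|\phi\|_{\loc,k}^2=\sum_{|\beta|\leq k}\int_0^\infty\!\!\int_B(1+t)^{2-\alpha}|\pa^\beta\phi|^2\,dx\,dt .
\]

\begin{prop}\label{local}
If $f$ is smooth and supported in $[3,\infty)\times B$, then $\|P^{-1}f\|_{\loc,6}\les\|f\|_{\loc,5}$.
\end{prop}

\begin{proof}
We first show that there is $c_1>0$ such that, for a pulse $f$ at time $s$ and $\phi=P^{-1}f$,
\begin{equation}\label{exp}
\|\phi\|_{H^6([t,t+1]\times B)}\les e^{-c_1(t-s)}\|f\|_{H^5},\qquad t\geq s.
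\end{equation}
Let $T=(n+1)\ell$ and $N(f)^2=\|f\|_{H^5}^2+C_T^2\|f\|_{L^2}^2$, with $C_T$ from Lemma \ref{high}. Let $f'_j$ be the pulse that Lemma \ref{restart} provides at time $s+j\ell$, for $1\leq j\leq n$. By Lemma \ref{high} and \eqref{LE},
\[
\sum_{j=1}^nN(f_j')^2\les\|\phi\|_{H^6([s,s+T]\times B)}^2+C_T^2\|\phi\|_{H^1([s,s+T]\times B)}^2\les N(f)^2,
\]
with constants independent of $n$. Fix $n$ large. Then $N(f_j')\leq\frac12N(f)$ for some $j$.

Repeating this, we find pulses $f_k$ at times $s_k$, with $s_0=s$ and $\ell\leq s_{k+1}-s_k\leq n\ell$, such that $N(f_k)\leq2^{-k}N(f)$ and $\phi=P^{-1}f_k$ on $[s_k+\ell,\infty)\times B$. If $s_k+\ell\leq t\leq s_{k+1}+\ell$, then $t-s\leq(k+1)T$, and \eqref{finite} applied to $P^{-1}f_k$ gives \eqref{exp}. For $t\leq s+\ell$ we apply \eqref{finite} to $\phi$.

A general $f$ is split by a partition of unity in $t$ into pulses supported in $[j,j+2]\times B$, $j\geq2$. By \eqref{exp},
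\[
\|P^{-1}f\|_{H^6([i,i+1]\times B)}\les\sum_{j\leq i}e^{-c_1(i-j)}\|f\|_{H^5([j,j+2]\times B)} .
\]
Multiply by $(1+i)^{1-\si}\leq(1+j)^{1-\si}(1+i-j)$ and apply Young's inequality for sequences.
\end{proof}

\section{Decay for the Linear Equation}

\begin{prop}\label{linear}
Every admissible $\phi$ satisfies
\[
\|\phi\|_X\les\|\phi(0)\|_{H^6}+\|\pa_t\phi(0)\|_{H^5}+\|P\phi\|_Y .
\]
\end{prop}

\begin{proof}
The functions $(1-\theta_3)\phi$ and $[P,\theta_3]\phi$ are supported in a fixed compact set. By \eqref{finite} and Sobolev embedding, their norms in $X$ and $Y$ respectively are controlled by the right side. Replacing $\phi$ by $\theta_3\phi$, we may assume that $\phi=0$ for $t\leq3$.

Let $f=P\phi$ and $z=\Box^{-1}f$. Corollary \ref{flatX} gives $\|z\|_{\loc,6}\les\|z\|_X\les\|f\|_Y$. The source in
\[
P\big(\phi-(1-\chi)z\big)=\chi f+[\Box,\chi]z
\]
is supported in $[3,\infty)\times B$, so Proposition \ref{local} gives $\|\phi\|_{\loc,6}\les\|f\|_Y$. By Sobolev embedding, this bounds $\|\chi\phi\|_X$. Finally, Corollary \ref{flatX} gives
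\[
\|(1-\chi)\phi\|_X\les\big\|(1-\chi)f-[\Box,\chi]\phi\big\|_Y\les\|f\|_Y+\|\phi\|_{\loc,6}\les\|f\|_Y.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Proof of Theorem \ref{main}}

We may assume that $A^{\mu\nu}$ is symmetric. Taking $\xi=(\pm1,\om)$ with $|\om|=1$ in \eqref{null} shows that $A^{0i}=0$ and $A^{ij}=-A^{00}\delta^{ij}$. Thus $A^{\mu\nu}=\kappa m^{\mu\nu}$ for a constant $\kappa$. Set
\[
\varphi=\int_0^\phi e^{-\kappa y}\,dy,\qquad\Phi=(\varphi,\pa\varphi).
\]
The map $\phi\mapsto\varphi$ is a diffeomorphism near $0$. For small solutions, the equation in \eqref{eq} is equivalent to
\begin{equation}\label{new}
P\varphi=|g|^{\frac12}e^{-\kappa\phi}\big(F(\phi,\pa\phi)-\kappa g^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi\big)=:\cN(t,x,\Phi).
\end{equation}
For small $\Phi$ the function $\cN$ is smooth with bounded derivatives, and it vanishes to second order at $\Phi=0$. For $r\geq R/2$ it does not depend on $(t,x)$ and vanishes to \emph{third} order. The data of $\varphi$ are supported in $\{r\leq R\}$, and their norm $\eta$ in $H^6\times H^5$ satisfies $\eta\les\sqrt{E_0}\,\ep$.

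\begin{lem}\label{nonlin}
If $\varphi$ is admissible and $\|\varphi\|_X$ is small, then $\|\cN(t,x,\Phi)\|_Y\les\|\varphi\|_X^2$.
\end{lem}

\begin{proof}
By the definition of $X$ we have $|\Phi|_2\les|\varphi|_3\les\rho^{-1}\|\varphi\|_X$. Expand $Z^I\cN$, $|I|\leq5$, by the chain rule. In each term at most one factor $Z^J\Phi$ has $|J|\geq3$. In view of the order of vanishing of $\cN$,
\[
|\cN|_5\les\big(|\Phi|_2^2+\mathbf 1_{\{r\leq R/2\}}|\Phi|_2\big)|\Phi|_5\les\rho^{-2}\|\varphi\|_X|\Phi|_5 .
\]
Square this and integrate against $w\rho$. The resulting weight $w\rho^{-3}$ is the one in $X$.
\end{proof}

Let $\varphi_0=0$, and let $\varphi_{n+1}$ solve $P\varphi_{n+1}=\cN(t,x,\varphi_n,\pa\varphi_n)$ with the data of $\varphi$. These functions are admissible. Proposition \ref{linear} and Lemma \ref{nonlin} give
\[
\|\varphi_{n+1}\|_X\leq C\eta+C\|\varphi_n\|_X^2 ,
\]
so $\|\varphi_n\|_X\leq2C\eta$ for all $n$ if $\eta$ is small.

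In particular the iterates are bounded in $C^3$. On each slab $0\leq t\leq T$, the energy inequality then bounds $\varphi_{n+1}-\varphi_n$ in $H^1$ by $C_T^{n+1}/n!$. By interpolation, $\varphi_n$ converges in $C^2$ on each slab to a solution $\varphi$ of \eqref{new}. The classical local theory \cite[Section 6.4]{HorNL} says that $C^2$ solutions are unique, and that a smooth solution continues as long as its derivatives up to order two stay bounded. Hence $\varphi$ is smooth.

The bounds on the iterates pass to the limit, so $\|\varphi\|_X\leq2C\eta$. Since $\varphi$ is small, we can return to $\phi$. The chain rule gives $|\phi|_3\les|\varphi|_3$ and $E[\phi]\les E[\varphi]$, which proves (1) and (2). Uniqueness for \eqref{eq} is again part of the local theory. \qed

\subsection{Proof of Theorem \ref{small}}

Condition $\mathcal A1$ is clear. For $\mathcal{LE}$ we use a Morawetz multiplier, as in \cite{MS}. Let $\langle x\rangle=(1+r^2)^{1/2}$ and $M\phi=\langle x\rangle^{-1}(x\cdot\nabla\phi+\phi)$. For $\phi$ as in $\mathcal{LE}$, integration by parts gives
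\begin{align*}
-\int_0^T\!\!\int\Box\phi\,(4\pa_t\phi+M\phi)\,dx\,dt
\geq{}&\int_{t=T}2|\pa\phi|^2+\pa_t\phi\,M\phi\,dx\\
&+\int_0^T\!\!\int\frac{|\pa\phi|^2}{2\langle x\rangle^3}+\frac{3\phi^2}{2\langle x\rangle^5}\,dx\,dt .
\end{align*}
By Hardy's inequality $\|M\phi\|_{L^2}\leq3\|\nabla\phi\|_{L^2}$, so the term on $t=T$ is at least $\frac12\|\pa\phi(T)\|_{L^2}^2$. Replacing $\Box$ by $P$ adds boundary and interior terms with density $O(\|h\|_{C^1})(|\pa\phi|^2+\phi^2)$, supported in $r\leq R/2$. They are absorbed when $\|h\|_{C^1}$ is small in terms of $R$. Since $P\phi$ is supported in $r\leq R$, Cauchy--Schwarz gives \eqref{LE}, with $C_0$ depending only on $R$. \qed

\subsection{The size of the data}\label{data}

We complete Remark \ref{compare}. In \cite{Yang}, $E_0$ serves as a number independent of $\ep$ for which the energies $E[\Omega^k\pa_t^j\phi](0)$, with $k+j\leq8$ and $k\leq5$, add up to at most $E_0\ep^2$. Let $z$ solve $\Box_gz=0$ with data $(\phi_0,\phi_1)$, and put $z_j=\pa_t^jz|_{t=0}$. These functions are supported in $\{r\leq R\}$. Dividing by $\ep^2$ and letting $\ep\to0$, we get $\sum_{j\leq5}E[\pa_t^jz](0)\leq E_0$. With Poincar\'e's inequality, this gives the cases $k\leq1$ of
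\begin{equation}\label{zj}
\|z_j\|_{H^k}\les\sqrt{E_0},\qquad j+k\leq6 .
\end{equation}
For $k\geq2$, differentiate the equation $j$ times in $t$ and use the ellipticity of $(g^{ij})$:
\[
\|z_j\|_{H^k}\les\|z_{j+2}\|_{H^{k-2}}+\|z_{j+1}\|_{H^{k-1}}+\|z_j\|_{H^{k-1}}+\sum_{i<j}\|z_i\|_{H^k}.
\]
Induction on $k$, and for fixed $k$ on $j$, proves \eqref{zj}. In particular $\|\phi_0\|_{H^6}^2+\|\phi_1\|_{H^5}^2\les E_0$, so Theorem \ref{main} also holds with the $E_0$ of \cite{Yang}.

\begin{thebibliography}{99}

\bibitem{Chr} D. Christodoulou, Global solutions of nonlinear hyperbolic equations for small initial data, \emph{Comm. Pure Appl. Math.} 39 (1986), 267--282.

\bibitem{DHRT} M. Dafermos, G. Holzegel, I. Rodnianski and M. Taylor, Quasilinear wave equations on asymptotically flat spacetimes with applications to Kerr black holes, arXiv:2212.14093.

\bibitem{DR} M. Dafermos and I. Rodnianski, A new physical-space approach to decay for the wave equation with applications to black hole spacetimes, arXiv:0910.4957.

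\bibitem{FM} M. Facci and J. Metcalfe, Global existence for quasilinear wave equations satisfying the null condition, arXiv:2208.12659.

\bibitem{Hor71} L. H\"ormander, On the existence and the regularity of solutions of linear pseudo-differential equations, \emph{Enseign. Math.} 17 (1971), 99--163.

\bibitem{Hor3} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{HorNL} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

\bibitem{John} F. John, Blow-up for quasilinear wave equations in three space dimensions, \emph{Comm. Pure Appl. Math.} 34 (1981), 29--51.

\bibitem{KK} S. Katayama and H. Kubo, An elementary proof of global existence for nonlinear wave equations in an exterior domain, arXiv:0706.1833.

\bibitem{KSS} M. Keel, H. Smith and C. D. Sogge, Almost global existence for some semilinear wave equations, \emph{J. Anal. Math.} 87 (2002), 265--279.

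\bibitem{Kl80} S. Klainerman, Global existence for nonlinear wave equations, \emph{Comm. Pure Appl. Math.} 33 (1980), 43--101.

\bibitem{KlNull} S. Klainerman, The null condition and global existence to nonlinear wave equations, \emph{Lectures in Appl. Math.} 23 (1986), 293--326.

\bibitem{Lai} N.-A. Lai, Weighted $L^2$--$L^2$ estimate for wave equation and its applications, arXiv:1807.05109.

\bibitem{LT} S.-Z. Looi and M. Tohaneanu, Global existence and pointwise decay for nonlinear waves under the null condition, arXiv:2204.03626.

\bibitem{MS} J. Metcalfe and C. D. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, \emph{SIAM J. Math. Anal.} 38 (2006), 188--209.

\bibitem{Mor} C. S. Morawetz, Exponential decay of solutions of the wave equation, \emph{Comm. Pure Appl. Math.} 19 (1966), 439--444.

\bibitem{Ral} J. Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23 (1982), 206--248.

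\bibitem{Sb} J. Sbierski, Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes, \emph{Anal. PDE} 8 (2015), 1379--1420. References are to arXiv:1311.2477.

\bibitem{Yang} S. Yang, Global solutions of nonlinear wave equations in time dependent inhomogeneous media, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 683--728. References are to arXiv:1010.4341.

\bibitem{YangQ} S. Yang, On the quasilinear wave equations in time dependent inhomogeneous media, arXiv:1312.7264.

\end{thebibliography}

\end{document}
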